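\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathbb W}
\newcommand{\sC}{\mathscr C}
\newcommand{\eps}{\varepsilon}

\title{Large deviations for stationary solutions with infinite delay\\ from one stability estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Tang proved a small-noise large deviation principle for the stationary solutions of dissipative stochastic functional differential equations with infinite delay. We give a short proof from It\^o's formula and Schilder's theorem. Adding an explicit multiple of the noise to a controlled path turns it into an approximate solution of the stochastic equation. One supermartingale estimate shows that the true solution stays near it. The same estimate constructs the stationary solution and gives the uniform Laplace principle for the initial value problem. The proof works under a weaker dissipativity condition.
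\end{abstract}

\section{The theorem}

Fix $r>0$. Let $C_r$ be the Banach space of continuous $\phi:(-\infty,0]\to\R^d$ such that $e^{r\tau}\phi(\tau)$ converges as $\tau\to-\infty$, with norm $\|\phi\|=\sup_{\tau\le0}e^{r\tau}|\phi(\tau)|$. The segment of a path $x$ at time $t$ is $x_t(\tau)=x(t+\tau)$, $\tau\le0$. The path space is
\[
\sC=\{x\in C(\R;\R^d):x_0\in C_r\},\qquad
d_r(x,y)^2=\sum_{n\ge1}2^{-n}\big(1\wedge\|x_n-y_n\|^2\big).
\]
The map $x\mapsto(x_t)_{t\in\R}$ identifies it with the space $\sC_r$ of \cite{LT}. We have
\begin{equation}\label{norm}
e^{rT}\|x_T\|=\sup_{t\le T}e^{rt}|x(t)|,
\end{equation}
so multiplication by $e^{rt}$ identifies $\sC$ with $C([-\infty,\infty);\R^d)$ under locally uniform convergence. In particular, $\sC$ is complete and separable, and $t\mapsto x_t$ is continuous.

Matrices carry the Hilbert--Schmidt norm. Let $\lambda_1,\lambda_2,\lambda_3\ge0$, and let $\mu_1,\mu_2$ be probability measures on $(-\infty,0]$ with $\mu_i^{(2r)}:=\int e^{-2r\tau}\mu_i(d\tau)<\infty$. We assume the following of $b:C_r\to\R^d$ and $\sigma:C_r\to\R^{d\times m}$.
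\begin{itemize}
\item[(H1)] $b$ is Lipschitz on bounded sets.
\item[(H2)] $(\phi(0)-\psi(0))\cdot(b(\phi)-b(\psi))\le-\lambda_1|\phi(0)-\psi(0)|^2+\lambda_2\int|\phi-\psi|^2d\mu_1$.
\item[(H3)] $|\sigma(\phi)-\sigma(\psi)|^2\le\lambda_3\int|\phi-\psi|^2d\mu_2$. In particular, $\sigma$ is Lipschitz.
\item[(H4)] $\lambda_1>\lambda_2$.
\end{itemize}
Put $\eps_*=2(\lambda_1-\lambda_2)/\lambda_3\in(0,\infty]$.

Let $W$ be a two-sided Brownian motion in $\R^m$. Let $(\mathcal F_t)$ be the usual augmentation of the filtration generated by its increments before time $t$, and put $\theta_tW=W(t+\cdot)-W(t)$. The paths of $W$ lie in $\W=\{w\in C(\R;\R^m):w(0)=0\}$, with the topology of locally uniform convergence. Set $J(h)=\frac12\int_\R|\dot h|^2dt$ for absolutely continuous $h\in\W$, and $J(h)=\infty$ otherwise. Let $H=\{J<\infty\}$.

A \emph{driver} is either $w=\sqrt\eps W$ with $0<\eps<\eps_*$, or $w=h\in H$. We study
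\begin{equation}\label{eq}
dX(t)=b(X_t)\,dt+\sigma(X_t)\,dw(t).
\end{equation}
Solutions are adapted and have paths in $\sC$. For $w=h$ this is the skeleton equation, and all processes are deterministic. In superscripts we abbreviate $\sqrt\eps W$ to $\eps$.

\begin{theorem}\label{main}
Assume \textup{(H1)--(H4)}.
\begin{itemize}
\item[\textup{(i)}] For each driver $w$, $s\in\R$ and $\xi\in C_r$, equation \eqref{eq} has a unique solution $X^{w;s,\xi}$ on $[s,\infty)$ with segment $\xi$ at time $s$. It has a unique solution $S^w$ on all of $\R$ with $\sup_t\E\|S^w_t\|^2<\infty$. As $s\to-\infty$, $X^{w;s,\xi}\to S^w$ in probability in $\sC$. There is a Borel map $G^\eps:\W\to\sC$ such that $S^\eps(t+\cdot)=G^\eps(\theta_tW)$ a.s.\ for each $t$.

\item[\textup{(ii)}] The stationary solutions $S^\eps$ satisfy the large deviation principle \textup{(LDP)} in $\sC$ with the good rate function
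\[
I(x)=\inf\{J(h):h\in H,\ S^h=x\}.
\]
That is, the sets $\{I\le\ell\}$ are compact, and for $G$ open and $F$ closed,
\[
\liminf_{\eps\to0}\eps\log\PP(S^\eps\in G)\ge-\inf_GI,\qquad
\limsup_{\eps\to0}\eps\log\PP(S^\eps\in F)\le-\inf_FI .
\]

\item[\textup{(iii)}] Fix $t_0\in\R$ and put $I_\xi(x)=\inf\{J(h):h\in H,\ X^{h;t_0,\xi}=x\}$. For every compact $A\subset C_r$, the sets $\bigcup_{\xi\in A}\{I_\xi\le\ell\}$ are compact, and for every bounded continuous $f:\sC\to\R$,
\[
\lim_{\eps\to0}\ \sup_{\xi\in A}\Big|\eps\log\E\, e^{-f(X^{\eps;t_0,\xi})/\eps}+\inf_{\sC}(f+I_\xi)\Big|=0 .
\]
\end{itemize}
\end{theorem}

By Varadhan's lemma \cite[Theorem 4.3.1]{DZ}, (ii) gives the Laplace principle: $\eps\log\E\, e^{-f(S^\eps)/\eps}\to-\inf(f+I)$ for bounded continuous $f$. Taking preimages under the continuous map $x\mapsto x_0$ in (ii) gives the LDP in $C_r$ for the invariant measures $\mathrm{Law}(S^\eps_0)$, with good rate function $\phi\mapsto\inf\{I(x):x_0=\phi\}$.

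\section{Earlier work and what is new}

Theorem \ref{main} is due to Liu and Tang \cite{LT}, for $\eps\in(0,1)$, under (H1)--(H3) and
\begin{equation}\label{LTcond}
2\lambda_1>2\lambda_2\mu_1^{(2r)}+\lambda_3\mu_2^{(2r)}.
\end{equation}
Since $\mu_i^{(2r)}\ge1$, this condition implies (H4) and $\eps_*>1$. Part (ii) is their main result, Theorem 2.10. Their rate function is defined through $\lim_nX^{h;-n,\xi}$, so it equals $I$. Parts (i) and (iii) give their Theorems 2.3 and 2.9, and the statement on invariant measures is their Corollary 2.11. Well-posedness and ergodicity go back to Wu, Yin and Mei \cite{WYM}.

The proof in \cite{LT} uses the weak convergence method, as did Gao, Liu, Sun and Zheng \cite{GLSZ} for equations without delay. It needs a Bou\'e--Dupuis formula on the whole line, a modified Yamada--Watanabe--Engelbert theorem, Girsanov's theorem, a stochastic Gr\"onwall inequality and the estimates of \cite{WYM}. It proves weak continuity of the skeleton in the control, then convergence of randomly controlled equations started at a finite time, and finally sends the starting time to $-\infty$ uniformly in $\eps$.

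I know of no simpler proof in the literature. The sequel \cite{LTZ} applies the same scheme to SPDEs. The recent criteria in \cite{BFZ,LLSW} concern invariant measures and take a finite-time uniform LDP as input.

\medskip\noindent\textbf{What is new.} The proof below uses none of those tools or intermediate steps. It follows Azencott's strategy \cite{Az}: show that the solution is close to the skeleton of $h$, up to a negligible event, when $\sqrt\eps W$ is close to $h$. The usual verification of this property (see \cite{Pr,BC}) uses a change of measure and a time discretization, and it is accompanied by a separate proof that the skeleton is continuous in $h$.

We replace that verification by the explicit test path \eqref{test}. When the noise is close to $h$, this path is close to the skeleton and almost solves the \emph{stochastic} equation. So we only ever compare processes with the same driver, and a single lemma does every comparison. The argument runs directly on the whole line, and continuity of the skeleton comes out as a consequence.

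It also weakens \eqref{LTcond} to (H4), where equality cannot be allowed. Indeed, $b(\phi)=\phi(-1)-\phi(0)$ and $\sigma=1$ satisfy (H1)--(H3) with $\lambda_1=\lambda_2=\frac12$. In this case $X(t)+\int_{t-1}^tX(q)\,dq$ has the increments of $\sqrt\eps W$, so $S^\eps$ does not exist.

\medskip\noindent\textbf{What is quoted.} We use basic It\^o calculus, including local solvability for locally Lipschitz coefficients, and Varadhan's lemma. The only LDP we quote is Schilder's theorem:
\begin{center}
$\sqrt\eps W$ satisfies the LDP in $\W$ with the good rate function $J$.
\end{center}
This form follows from \cite[Theorem 5.2.3]{DZ} for the Brownian motion $(W(t),W(-t))_{0\le t\le n}$ by taking the projective limit in $n$ \cite[Theorem 4.6.1]{DZ}.

\section{The stability estimate}

Let $Y$ be adapted, with paths in $\sC$. We say that $Y$ has \emph{defects} $u,v$ on $[s,T]$ if
\[
dY(t)=\big(b(Y_t)+u(t)\big)\,dt+\big(\sigma(Y_t)+v(t)\big)\,dw(t)\quad\text{on }[s,T],
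\]
where $u,v$ are progressively measurable and a.s.\ square integrable on $[s,T]$.

Comparing a solution with a general It\^o process in this way is in the spirit of Hutzenthaler and Jentzen \cite{HJ}. The proof uses a standard Lyapunov--Krasovskii functional and the stopping argument of Lenglart's inequality \cite{Le}. The point of the lemma is that the exponent $p$ is of order $1/\eps$.

\begin{lemma}\label{stab}
Fix $\gamma\in(0,\eps_*)$. There are $\kappa,C>0$, depending only on $\gamma$, $r$, the $\lambda_i$ and the $\mu_i$, with the following property. Let $X$ solve \eqref{eq} on $[s,T]$, let $Y$ have defects $u,v$ there, and put
\[
\Delta=e^{\kappa(s-T)}\|X_s-Y_s\|^2+\int_s^Te^{\kappa(t-T)}\big(|u|^2+|v|^2\big)\,dt .
\]
\begin{itemize}
\item[\textup{(a)}] If $w=h\in H$, then $\|X_T-Y_T\|^2\le Ce^{2J(h)/\gamma}\Delta$.
\item[\textup{(b)}] If $w=\sqrt\eps W$ with $\eps<\gamma$, then for all $R,\eta>0$,
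\[
\PP\big(\|X_T-Y_T\|^2>R,\ \Delta\le\eta\big)\le(C\eta/R)^p,\qquad p=\frac12+\frac{\gamma}{2\eps}>1 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Since $2\lambda_2+\gamma\lambda_3<2\lambda_1$, we can choose $\gamma'>\gamma$ and $a<2\lambda_1$ so that the measure $\nu=2\lambda_2\mu_1+\gamma'\lambda_3\mu_2$ has mass less than $a$. By dominated convergence there is $\kappa\in(0,2r)$ with
\begin{equation}\label{kappa}
\kappa+\int e^{-\kappa\tau}\nu(d\tau)\le a .
\end{equation}
The difference $Z=X-Y$ satisfies $dZ=\beta\,dt+\Sigma\,dw$, with $\beta=b(X_t)-b(Y_t)-u$ and $\Sigma=\sigma(X_t)-\sigma(Y_t)-v$. By (H2), (H3) and Young's inequality, there is a constant $K\ge1$ such that
\begin{equation}\label{diss}
2Z\cdot\beta+\gamma|\Sigma|^2\le-a|Z|^2+\int|Z_t|^2d\nu+K\big(|u|^2+|v|^2\big).
\end{equation}

To cancel the delay term, put $\rho(t)=e^{\kappa(t-T)}$ and
\[
V(t)=\rho(t)|Z(t)|^2+\int e^{-\kappa\tau}\int_{t+\tau}^t\rho(q)|Z(q)|^2\,dq\,\nu(d\tau).
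\]
For $q\le t$ we have $|Z(q)|\le e^{r(t-q)}\|Z_t\|$. Hence the double integral is at most $\rho(t)\|Z_t\|^2(2r-\kappa)^{-1}\int e^{-2r\tau}d\nu$, and after enlarging $K$ we have $V(s)\le K\rho(s)\|Z_s\|^2$. The same bound on $Z$ lets us differentiate under the integral sign. The derivative of the double integral is
\[
\rho(t)\Big(|Z(t)|^2\int e^{-\kappa\tau}d\nu-\int|Z_t|^2d\nu\Big).
\]
It\^o's formula, \eqref{kappa} and \eqref{diss} now give, with $\eps=0$ in case (a),
\[
dV\le\rho\,\big[K(|u|^2+|v|^2)-(\gamma-\eps)|\Sigma|^2\big]\,dt+2\rho\,Z\cdot\Sigma\,dw .
\]

To cancel the defects, fix $\eta>0$ and put
\[
D(t)=\rho(s)\|Z_s\|^2+\int_s^t\rho\,\big(|u|^2+|v|^2\big)\,dq,\qquad U=V+K(2\eta-D).
\]
Thus $D(T)=\Delta$. Work on the event $\{D(s)\le\eta\}\in\mathcal F_s$ and up to the stopping time $\zeta=T\wedge\inf\{t\in[s,T]:D(t)>\eta\}$. There,
\begin{equation}\label{U}
U(s)\le2K\eta,\qquad U\ge\rho|Z|^2+\eta,\qquad
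dU\le-(\gamma-\eps)\rho|\Sigma|^2dt+2\rho\,Z\cdot\Sigma\,dw .
\end{equation}
If $\Delta\le\eta$, then $\zeta=T$. By \eqref{norm} and $\kappa<2r$, we then have
\[
\|Z_T\|^2\le\max\Big\{\rho(s)\|Z_s\|^2,\ \sup_{[s,T]}\rho|Z|^2\Big\}\le\sup_{[s,\zeta]}U .
\]
It remains to bound $\sup U$. Take $C=2K$.

(a) Since $2Z\cdot\Sigma\dot h\le\gamma|\Sigma|^2+\gamma^{-1}|Z|^2|\dot h|^2$, \eqref{U} gives $\dot U\le\gamma^{-1}|\dot h|^2U$. So $U\le C\eta\,e^{2J(h)/\gamma}$. Let $\eta\downarrow\Delta$.

(b) We have $d\langle U\rangle\le4\eps\rho^2|Z|^2|\Sigma|^2dt\le4\eps\rho|\Sigma|^2U\,dt$. Since $U\ge\eta>0$, It\^o's formula applies to $U^p$, whose drift is at most
\[
p\,U^{p-1}\rho|\Sigma|^2\big[-(\gamma-\eps)+2(p-1)\eps\big]=0 .
\]
So $U^p$, stopped at $\zeta$, is a nonnegative local supermartingale with initial value at most $(C\eta)^p$. By the maximal inequality, it exceeds $R^p$ with probability at most $(C\eta/R)^p$.
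\end{proof}

\section{The stationary solution: proof of (i)}

This is the usual pull-back construction. Fix $\gamma\in(0,\eps_*)$, with $\gamma>\eps$ if $w=\sqrt\eps W$.

\emph{Comparison with zero.} The coefficients are Lipschitz on bounded sets, so truncation and Picard iteration give a unique maximal solution $X$ with $X_s=\xi$. The path $Y=0$ has defects $-b(0),-\sigma(0)$. For this choice,
\[
\Delta\le\eta_\xi:=1+\|\xi\|^2+\big(|b(0)|^2+|\sigma(0)|^2\big)/\kappa\qquad\text{for all }s\le T .
\]
The bounds on $\sup U$ in the preceding proof still hold if we also stop at $\zeta_n=\inf\{t\ge s:|X(t)|\ge n\}$. Since $U(\zeta_n)\ge\rho(s)n^2$ on $\{\zeta_n\le T\}$, they give $\PP(\zeta_n\le T)\to0$. So $X$ does not explode. Lemma \ref{stab} now yields
\begin{equation}\label{moment}
\sup_{s\le T}\E\|X^{w;s,\xi}_T\|^2<\infty ,
\end{equation}
where the supremum is over both $s$ and $T$. In case (b), integrate the tail bound over $R$, using $p>1$.

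\emph{Comparison of two solutions.} Let $X,Y$ solve \eqref{eq} on $[s,T]$, with $\E\|X_s\|^2$ and $\E\|Y_s\|^2$ at most $B$. Then $\E\Delta\le4Be^{\kappa(s-T)}$. For fixed $T$ and $B$, it follows that $\|X_T-Y_T\|\to0$ in probability as $s\to-\infty$, uniformly over such pairs. This is immediate in case (a). In case (b), let $s\to-\infty$ and then $\eta\to0$ in
\[
\PP\big(\|X_T-Y_T\|^2>R\big)\le(C\eta/R)^p+4Be^{\kappa(s-T)}/\eta .
\]

This proves uniqueness of $S^w$. Together with \eqref{moment}, it shows that $X^{w;s,\xi}$ is Cauchy in probability in $\sC$ as $s\to-\infty$. The limit is adapted, and its segments have bounded second moments by Fatou's lemma. The processes $b(X_t^{w;s,\xi})$ and $\sigma(X_t^{w;s,\xi})$ converge locally uniformly in $t$, in probability. So the limit solves \eqref{eq} on $\R$, and it is the required $S^w$.

Finally, $S^\eps$ is measurable for the completed $\sigma$-field of $W$, so $S^\eps=G^\eps(W)$ a.s.\ for a Borel map $G^\eps$. Both $S^\eps(t+\cdot)$ and $G^\eps(\theta_tW)$ are solutions on $\R$, with bounded second moments, for the Brownian motion $\theta_tW$. By uniqueness they agree a.s. \qed

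\section{The test path}

Fix $\gamma\in(0,\eps_*)$ and let $\eps<\gamma$. We treat two settings together.
\begin{itemize}
\item \emph{Stationary setting:} $t_0=-\infty$, $X^\eps=S^\eps$ and $\Gamma(h)=S^h$.
\item \emph{Initial value setting:} $t_0\in\R$, $X^\eps=X^{\eps;t_0,\xi^\eps}$ and $\Gamma(h)=X^{h;t_0,\xi}$, where $\xi^\eps\to\xi$ in $C_r$.
\end{itemize}
Only the first is needed for (ii).

\begin{proposition}\label{local}
For all $h\in H$ and $\delta,L>0$, there is an open neighbourhood $O=O(h,\delta,L)$ of $h$ in $\W$ such that, for all small $\eps$,
\[
\PP\big(\sqrt\eps W\in O,\ d_r(X^\eps,\Gamma(h))>\delta\big)\le e^{-L/\eps}.
\]
\end{proposition}

\begin{proof}
Let $x=\Gamma(h)$. By \eqref{norm}, there are $T>t_0$ and $\alpha>0$ such that $\|y_T-x_T\|\le2\alpha$ implies $d_r(y,x)\le\delta$. Define $\eta$ by $2C\eta/\alpha^2=e^{-2L/\gamma}$.

On $(t_0,T)$, the segments $x_t$ are bounded in $C_r$, and the measure $e^{\kappa(t-T)}(1+|\dot h|^2)\,dt$ is finite. By density in $L^2$ of this measure, there is a $C^1$ function $g:\R\to\R^{d\times m}$, with compact support in $(t_0,T)$, such that
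\begin{equation}\label{g}
\int_{t_0}^Te^{\kappa(t-T)}\big(1+|\dot h(t)|^2\big)\,|g(t)-\sigma(x_t)|^2\,dt<\eta .
\end{equation}
Pick $t_1\in(t_0,T)$ with $g=0$ on $(-\infty,t_1]$. For $w\in\W$, define
\begin{equation}\label{test}
y^w(t)=x(t)+g(t)\,\bar w(t),\qquad\text{where }\ \bar w(t)=(w-h)(t)-(w-h)(t_1).
\end{equation}
For $w=\sqrt\eps W$, the process $Y=y^w$ is adapted: it equals $x$ up to time $t_1$, and at a later time $t$ it involves only $W(t)-W(t_1)$. By the product rule and the skeleton equation, for $t>t_0$,
\[
dY=\big[b(x_t)+(\sigma(x_t)-g)\dot h+\dot g\,\bar w\big]\,dt+g\,dw .
\]
So its defects are
\[
u^w=b(x_t)-b(y^w_t)+(\sigma(x_t)-g)\dot h+\dot g\,\bar w,\qquad v^w=g-\sigma(y^w_t).
\]

These expressions contain no stochastic integral and make sense for every $w\in\W$. Put
\[
Q(w)=\int_{t_0}^Te^{\kappa(t-T)}\big(|u^w|^2+|v^w|^2\big)\,dt .
\]
At $w=h$ we have $\bar w=0$ and $y^h=x$, so $Q(h)<\eta$ by \eqref{g}. Now let $w\to h$ in $\W$. Since $g$ has compact support, $y^w-x$ and $\dot g\,\bar w$ tend to $0$ uniformly on $\R$. By (H1) and (H3), $u^w-u^h$ and $v^w-v^h$ tend to $0$ uniformly on $(t_0,T)$. Hence $Q(w)\to Q(h)$. So $h$ has an open neighbourhood $O$ on which
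\[
Q(w)<\eta\qquad\text{and}\qquad\|y^w_T-x_T\|\le\alpha .
\]

Apply Lemma \ref{stab}(b) to $X^\eps$ and $Y$ on $[s,T]$, where $s$ is finite and $t_0\le s\le t_1$. Note that $Y_s=x_s$. On the event in the proposition,
\[
\|X^\eps_T-Y_T\|>\alpha\qquad\text{and}\qquad\Delta\le e^{\kappa(s-T)}\|X^\eps_s-x_s\|^2+\eta .
\]
The probability of that event is therefore at most
\[
(2C\eta/\alpha^2)^p+\PP\big(e^{\kappa(s-T)}\|X^\eps_s-x_s\|^2>\eta\big).
\]
The first term equals $e^{-2Lp/\gamma}\le e^{-L/\eps}$. In the stationary setting, let $s\to-\infty$ with $\eps$ fixed; the second term tends to $0$ by (i) and Markov's inequality. In the initial value setting, take $s=t_0$; the second term is $0$ for small $\eps$, because $\xi^\eps\to\xi$.
\end{proof}

\section{The large deviation principle: proof of (ii)}\label{ldp}

We show that, in either setting, $X^\eps$ satisfies the LDP with the good rate function
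\[
I_\Gamma(x)=\inf\{J(h):h\in H,\ \Gamma(h)=x\}.
\]
Only Proposition \ref{local} and Schilder's theorem are used. The two bounds are Azencott's argument \cite{Az}.

\emph{Lower bound.} Let $G$ be open and let $h\in H$ satisfy $\Gamma(h)\in G$. Choose $\delta$ so that the closed $\delta$-ball about $\Gamma(h)$ lies in $G$. Take $L>J(h)$ and $O=O(h,\delta,L)$. For small $\eps$,
\[
\PP(X^\eps\in G)\ge\PP(\sqrt\eps W\in O)-e^{-L/\eps}.
\]
Schilder's lower bound gives $\liminf\eps\log\PP(X^\eps\in G)\ge-J(h)$. Now optimize over $h$.

\emph{Upper bound.} Let $F$ be closed. We may assume $\inf_FI_\Gamma>0$; take $0<L<\inf_FI_\Gamma$. If $J(h)\le L$, then $\Gamma(h)\notin F$, so we can choose $0<\delta_h<d_r(\Gamma(h),F)$. Finitely many of the sets $O(h,\delta_h,L)$, say $N$, cover the compact set $\{J\le L\}$. The complement $F'$ of their union is closed, and $J>L$ on $F'$. For small $\eps$,
\[
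\PP(X^\eps\in F)\le Ne^{-L/\eps}+\PP(\sqrt\eps W\in F').
\]
Schilder's upper bound gives $\limsup\eps\log\PP(X^\eps\in F)\le-L$. Let $L\uparrow\inf_FI_\Gamma$.

\emph{Goodness.} We claim that $\Gamma$ is continuous on each set $\{J\le\ell\}$. Let $h,h'$ belong to this set, with $h'\in O:=O(h,\delta,\ell+1)$, and put $O'=O(h',\delta,\ell+1)$. Since $h'\in O\cap O'$, Schilder's lower bound gives
\[
\PP(\sqrt\eps W\in O\cap O')>2e^{-(\ell+1)/\eps}\qquad\text{for small }\eps .
\]
By Proposition \ref{local}, with positive probability $X^\eps$ lies within $\delta$ of both $\Gamma(h)$ and $\Gamma(h')$. Hence $d_r(\Gamma(h),\Gamma(h'))\le2\delta$, which proves the claim.

If $I_\Gamma(x)<\infty$, the lower semicontinuous function $J$ therefore attains its minimum on the compact set $\{J\le I_\Gamma(x)+1\}\cap\Gamma^{-1}(x)$. Thus
\begin{equation}\label{level}
\{I_\Gamma\le\ell\}=\Gamma(\{J\le\ell\}),
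\end{equation}
and this set is compact. In the stationary setting $I_\Gamma=I$, so (ii) is proved. \qed

\section{Uniformity: proof of (iii)}

Write $\Gamma_\xi(h)=X^{h;t_0,\xi}$. On $C_r\times\{J\le\ell\}$, this map is continuous in $h$ by Section \ref{ldp}. It is continuous in $\xi$, uniformly in $h$, by Lemma \ref{stab}(a) with zero defects. So it is jointly continuous. By \eqref{level}, $\bigcup_{\xi\in A}\{I_\xi\le\ell\}$ is the image of the compact set $A\times\{J\le\ell\}$, and hence is compact.

Put $\Lambda_\eps(\xi)=-\eps\log\E\, e^{-f(X^{\eps;t_0,\xi})/\eps}$ and $\Lambda(\xi)=\inf_{\sC}(f+I_\xi)$. Comparison with $h=0$ shows that
\[
\Lambda(\xi)=\inf\big\{f(\Gamma_\xi(h))+J(h):J(h)\le2\sup|f|\big\}.
\]
The function $f(\Gamma_\xi(h))$ is uniformly continuous on the compact set $A\times\{J\le2\sup|f|\}$, so $\Lambda$ is continuous on $A$.

Let $\eps_n\downarrow0$ and $\xi_n\to\xi$ in $A$. The LDP in the initial value setting and Varadhan's lemma give $\Lambda_{\eps_n}(\xi_n)\to\Lambda(\xi)$. Hence $\Lambda_{\eps_n}(\xi_n)-\Lambda(\xi_n)\to0$. Every sequence in $A$ has a convergent subsequence, so $\Lambda_\eps\to\Lambda$ uniformly on $A$. \qed

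\end{document}
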